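\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\shHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\idq}{\mathfrak{q}}
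\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\KH}{\mathit{KH}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Global resolutions for singular threefolds]
{Existence of global resolutions for threefolds with rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on \emph{separated threefolds with rational singularities} in characteristic zero, every coherent sheaf is a quotient of a vector bundle. The local input is that zero-cycles on the punctured spectrum of such a singularity are torsion in $K$-theory. This uses Bloch's conjecture for the exceptional surfaces, which was proved in a recent preprint. For log terminal singularities, the classical case of ruled surfaces suffices. It follows that on these threefolds, vector bundles and perfect complexes have the same $K$-theory.
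\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a separated scheme of finite type over a field. Is every coherent $\O_X$-module a quotient of a locally free $\O_X$-module of finite rank? If so, $X$ is said to have the \emph{resolution property}. Much depends on it. In $K$-\emph{theory}, it allows one to compute with vector bundles instead of perfect complexes \cite{TT}. In \emph{invariant theory}, it characterizes the quotients of quasiaffine schemes by free actions of $\GL_n$ \cite{Totaro}. On \emph{proper schemes} without line bundles, it provides nontrivial vector bundles.

The answer is yes if $X$ has an ample family of invertible sheaves (\cite{SGA6}, Expos\'e II), for example if $X$ is quasiprojective or $\QQ$-factorial. Schr\"oer and Vezzosi \cite{SV} went beyond this by treating all normal surfaces, and Gross \cite{Gross} removed the normality assumption. Mathur and Schr\"oer \cite{MS} showed that on reduced schemes the resolution property holds outside codimension three. In dimension three, attention has centered on toric varieties, for which Totaro \cite{Totaro} singled out the question. These may have trivial Picard group \cite{Eikelberg}, and Payne \cite{Payne} found examples on which all toric vector bundles of rank $\leq 3$ are trivial. Perling and Schr\"oer \cite{PS} proved that proper toric threefolds at least carry nontrivial vector bundles.

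Here we settle the question for all threefolds with rational singularities in characteristic zero. This class contains the toric threefolds and the threefolds of the minimal model program. Our first result (Theorem \ref{torsion}) is local: on the punctured spectrum of a three-dimensional rational singularity, the class in $K_0$ of each regular closed point is torsion. Our main result (Theorem \ref{main}) is that separated threefolds with rational singularities have the resolution property. The consequences for $K$-theory are drawn in Theorem \ref{applications}.

Both results use Bloch's conjecture on zero-cycles, for the surfaces that a resolution contracts to points. A proof of this conjecture is given in the recent preprint \cite{OpenAI}. We keep the dependence visible as a condition (B). For log terminal singularities the surfaces in question are ruled, and our results are then independent of \cite{OpenAI}.

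Following \cite{SV}, we reduce to reflexive sheaves $\shF$ of rank one and work with elementary transformations \cite{Maruyama}. The vector bundle mapping onto $\shF$ will be the kernel of a surjection
$$
\shF\oplus(\text{further reflexive sheaves})\lra\shM,
$$
where $\shM$ is supported on a surface $\bar D\subset X$. The sheaf $\shM$ must have prescribed stalks at the singular points, and it must be very positive. On a projective surface we could simply twist, but $\bar D$ need not be projective. A resolution of $\bar D$ does carry a nef and big divisor $L$ of degree zero on the contracted curves. The multiples $bL$ fail to descend, but the failure lies in an algebraic group that does not depend on $b$. It is therefore a sum of boundedly many formal arcs. By the local theorem, each arc can be cancelled with a module of projective dimension two. So the corrections stay bounded while the positivity grows with $b$.

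The local part of the argument has several precursors. Roberts and Srinivas \cite{RS} used the localization theorem of \cite{TT} to construct modules of finite projective dimension. Krishna and Srinivas \cite{KS} studied zero-cycles on normal surfaces through the exceptional divisor. For the comparison with homotopy $K$-theory we rely on Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW} and on Shen \cite{Shen}; see also \cite{BPS}.

\section{Zero-cycles on punctured spectra}

The ground field is $\CC$; other fields appear in Remark \ref{fields}. By a \emph{threefold} we mean a normal, integral, separated scheme of finite type and dimension three. A threefold $X$ has \emph{rational singularities} if $R^if_*\O_Y=0$ for $i>0$, where $f:Y\ra X$ is a resolution. It is then Cohen--Macaulay.

For a closed point $z\in X$, let $(R,\maxid)$ be the complete local ring at $z$, and let $U=\Spec(R)-\{\maxid\}$ be its punctured spectrum. A \emph{branch} at $z$ is a closed point $\gamma\in U$ at which $U$ is regular. We write $\O_\gamma\simeq\CC[[t]]$ for the normalization of its closure. The restriction of $\O_\gamma$ to $U$ is a perfect complex, so it has a class $[\gamma]\in K_0(U)$. Until Section \ref{last}, all $K$-groups are those of perfect complexes \cite{TT}.

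Bloch's conjecture asserts that for a smooth projective surface $S$ with $p_g(S)=0$, the Albanese map $\CH_0(S)_{\deg 0}\ra\Alb(S)$ is bijective. This is a birational property of $S$. Consider the following condition on a threefold $X$:
\begin{itemize}
\item[(B)] \emph{For some resolution $Y\ra X$, Bloch's conjecture holds for the smooth models with $p_g=0$ of all surfaces in $Y$ that are mapped to points.}
\end{itemize}
The same is then true for every resolution, because the additional exceptional surfaces are ruled. According to \cite{OpenAI}, Bloch's conjecture is true, so \emph{every threefold satisfies} (B). For surfaces that are not of general type, the conjecture goes back to \cite{BKL}.

\begin{theorem}
\label{torsion}
Let $X$ be a threefold with rational singularities that satisfies \textup{(B)}. Then for each branch $\gamma$ at a closed point $z\in X$, the class $[\gamma]\in K_0(U)$ is torsion.
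\end{theorem}

We shall move this class in three steps to the fiber of a resolution, where Hodge theory is available. We may assume that $X$ is affine, and we may shrink it around $z$. The first step is the passage to Weibel's homotopy $K$-theory $\KH$.

\begin{proposition}
\label{homotopy}
The map $K_{-1}(X\on z)\ra\KH_{-1}(X\on z)$ is injective.
\end{proposition}

\begin{proof}
Let $\Phi$ be the homotopy fiber of $K\ra\KH$. It satisfies Zariski descent and vanishes on regular schemes. Hence there is an exact sequence
$$
\bigoplus\nolimits_\eta\pi_0\Phi(\O_{X,\eta})\lra\pi_{-1}\Phi(X\on z)\lra\pi_{-1}\Phi(\O_{X,z}),
$$
where $\eta$ runs through the generic points of the singular curves through $z$. A $K_n$-regular ring $A$ has $\pi_q\Phi(A)=0$ for $q\leq n$ (\cite{Weibel}, Section 1). So it suffices to show that $\O_{X,z}$ is $K_{-1}$-regular and that $\O_{X,\eta}$ is $K_0$-regular.

We use \cite{CHWW}, Theorems 0.1 and 0.4. A $\QQ$-algebra $A$ is $K_n$-regular if $NK_q(A)=0$ for all $q\leq n$. If $A$ is normal and $q\leq 0$, then $NK_q(A)$ is a sum of copies of the groups
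$$
H^{p-q}_{\mathrm{cdh}}(A,\Omega^p_{/\QQ}),\qquad p\geq 0,\quad p-q\geq 1 .
$$
Now let $A$ be a local ring of a variety of dimension $d\geq 2$ with rational singularities, over a field of characteristic zero. Such singularities are Du Bois \cite{Kovacs}, so $H^j_{\mathrm{cdh}}(A,\O)=0$ for $j\geq 1$. Moreover, $H^j_{\mathrm{cdh}}(A,\Omega^p_{/\QQ})=0$ for all $p$ and all $j\geq d-1$, by \cite{Shen}, Lemma 2.1 and Proposition 3.2. With $d=3$, we get $NK_q(\O_{X,z})=0$ for $q\leq -1$. The ring $\O_{X,\eta}$ is a local ring of a surface over $\CC(t)$, so with $d=2$ we get $NK_q(\O_{X,\eta})=0$ for $q\leq 0$.
\end{proof}

Put $Z=\Sing(X)\cup\{z\}$ and $X^\circ=X-\{z\}$. Choose a projective resolution $f:Y\ra X$ that is an isomorphism outside $Z$, such that the reduced preimages of $Z$ and of $z$ are divisors with simple normal crossings. Write $S$ for the latter. Blowing up points, we arrange that the strict transform of $\gamma$ meets $S$ transversally in a smooth point $p$. After shrinking $X$, the curve $Z^\circ=Z-\{z\}$ is smooth, and the components of its preimage and their intersections are smooth over $Z^\circ$.

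For a proper $X$-scheme $W$ with fiber $W_z$, let $\Lambda(W)$ be the cofiber of the restriction map $\KH(W\on W_z)\ra\KH(W_z)$.

\begin{proposition}
\label{link}
The map $\pi_0\Lambda(X)\otimes\QQ\ra\pi_0\Lambda(Y)\otimes\QQ$ is injective.
\end{proposition}

\begin{proof}
We use Beilinson motives and their six operations \cite{CD}. Rational homotopy $K$-theory is represented by a motive $\mathrm{KGL}_\QQ$ that is compatible with pullback \cite{Cisinski}. Let $i$ and $j$ be the inclusions of $z$ and $X^\circ$ into $X$. For a proper morphism $g:W\ra X$, localization and proper base change identify $\Lambda(W)_\QQ$ with the global sections of $i^*j_*(\mathrm{KGL}_\QQ\otimes j^*g_*\one)$. It is thus enough to see that $\one\ra f_*\one$ is a split monomorphism over $X^\circ$. This is a simple case of the decomposition for semismall maps (compare \cite{dCM}), and goes as follows.

Let $E_\alpha\ra Z_\alpha\ra Z^\circ$ be the Stein factorizations for the components $E_\alpha$ of $f^{-1}(Z^\circ)$. Put $M=h_*\one(-1)[-2]$, where $h:\coprod Z_\alpha\ra X^\circ$. The Gysin maps of the $E_\alpha$ define $u:M\ra f_*\one$. Restriction to the $E_\alpha$, followed by the trace maps, defines $v:f_*\one\ra M$. We have $\Hom(\one,M)=0$. Since $R^1f_*\O_Y=0$, the geometric fibers over $Z^\circ$ are trees of projective lines. Checking on geometric points, we see that $\one\ra f_*\one\ra M$ is a distinguished triangle. On such points, the endomorphism $v\circ u$ is given by the intersection matrix of the tree, which is negative definite. So $v\circ u$ is invertible and the triangle splits.
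\end{proof}

The last step is the only place where condition (B) enters.

\begin{proposition}
\label{fiber}
The class of $\O_p$ in $\KH_0(S)\otimes\QQ$ comes from $\KH_0(Y\on S)\otimes\QQ$.
\end{proposition}

\begin{proof}
All groups are taken with rational coefficients. Let $S^{[0]}=\coprod S_i$ be the disjoint union of the components of $S$, and let $S^{[1]}$ and $S^{[2]}$ be those of the double curves and the triple points. Let $\Gamma$ be the dual complex.

We first collect some Hodge theory. Rationality gives $H^1(S,\QQ)=0$ and $H^2(S,\O_S)=0$. Hence $p_g(S_i)=0$, so $H^2(S_i,\QQ)$ is spanned by divisors, and $H^2(S,\QQ)$ has no parts of weight $0$ or $1$. Next, $f$ is semismall over $X^\circ$. By the Decomposition Theorem \cite{BBD}, the complex $Rf_*\QQ[3]$ is the sum of a complex supported at $z$ and an intermediate extension from $X^\circ$. The stalk of the latter at $z$ vanishes in degrees $\geq 0$. Therefore $H^k_S(Y)\ra H^k(S)$ is surjective for $k\geq 3$. Its source has weights $\geq k$ and its target has weights $\leq k$. So $H^3(S)$ is pure, and the maps
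\begin{equation}
\label{gysin}
H^{k-2}(S^{[0]})\lra H^k(Y)\lra H^k(S^{[0]}),\qquad k=3,4,
\end{equation}
have surjective composition. In terms of the weight spectral sequence for $S$, our vanishing statements say that $H^1(\Gamma,\QQ)=H^2(\Gamma,\QQ)=0$ and that the differential $H^k(S^{[0]})\ra H^k(S^{[1]})$ is surjective for $k=1,2$. It follows that the differential $\Pic(S^{[0]})\ra\Pic(S^{[1]})$ is surjective.

Descent for closed coverings gives a spectral sequence $E_1^{a,b}=K_b(S^{[a]})\Rightarrow\KH_{b-a}(S)$. The term $E_2^{2,2}$ is a quotient of $H^2(\Gamma,K_2(\CC))=0$. For $E_2^{1,1}$, split $K_1$ into units and $SK_1$. The units contribute $H^1(\Gamma,\CC^\times)=0$. The group $SK_1(S^{[1]})$ is generated by products of units from $\CC$ with classes $[\shL]-1$ of invertible sheaves, and these lift to $S^{[0]}$ by the preceding paragraph. So $E_2^{1,1}=0$, and $\KH_0(S)\ra K_0(S^{[0]})$ is injective.

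Finally, consider the map $\Pic(S^{[0]})\ra\CH_0(S^{[0]})$ that regards a divisor as a one-cycle on $Y$ and intersects it with the $S_i$. By (\ref{gysin}), it is surjective on degrees and maps $\Pic^0(S^{[0]})$ onto $\prod\Alb(S_i)$. By (B), it is surjective. So some one-cycle supported on $S$ is mapped to the zero-cycle $p$. Comparing Chern characters, we see that its class in $K_0(Y\on S)$ restricts to the class of $\O_p$ in $K_0(S^{[0]})$, and hence in $\KH_0(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
The $K$-theory with supports does not change under completion (\cite{TT}, Theorem 7.1), so localization gives an exact sequence
$$
\ZZ=K_0(R)\lra K_0(U)\lra K_{-1}(X\on z).
$$
The class $[\gamma]$ has rank zero. By Proposition \ref{homotopy}, it suffices to show that its image in $\KH_{-1}(X\on z)$ is torsion. For proper $W\ra X$, restriction from $W_R=W\times_X\Spec(R)$ to $W_z$ induces a natural map $\KH(W_R-W_z)\ra\Lambda(W)$, compatible with the boundary maps. So we are done if $[\gamma]$ becomes torsion in $\pi_0\Lambda(X)$, or by Proposition \ref{link} in $\pi_0\Lambda(Y)$. On $Y_R$, our class extends to the class of the strict transform of $\gamma$, whose restriction to $S$ is $\O_p$. Now apply Proposition \ref{fiber}.
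\end{proof}

\begin{remark}
\label{klt}
Suppose that $X$ is locally Kawamata log terminal for some boundary. Then $X$ has rational singularities, and the fibers of a resolution are rationally chain connected \cite{HM}. The surfaces in these fibers are therefore ruled, and (B) holds without appeal to \cite{OpenAI}. This covers terminal, canonical and toric singularities, and all rational Gorenstein singularities.
\end{remark}

\section{Modules of finite projective dimension}

In this section $R$ is the complete local ring at a closed point of a Cohen--Macaulay threefold. We turn relations in $K_0(U)$ into modules, and show that these survive small perturbations of the branches.

\begin{proposition}
\label{module}
Let $\gamma$ be a branch whose class in $K_0(U)$ is torsion. Then there are integers $n,a\geq 1$, an ideal $\idq\subset R$ generated by a system of parameters, and a submodule
$$
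W\subset\O_\gamma^{\oplus n}\oplus(R/\idq)^{\oplus a}
$$
of finite colength and finite projective dimension.
\end{proposition}

\begin{proof}
Choose $n$ with $n[\gamma]=0$. A perfect complex on $U$ with trivial class extends to $\Spec(R)$ (\cite{TT}, Proposition 5.2.2). So there is a perfect complex $P$ over $R$ that agrees with $\O_\gamma^{\oplus n}$ on $U$. For $j>0$ we have $H^j(U,P)=0$, so $H^j(P)$ is a quotient of
$$
H^j_\maxid(P)=\varinjlim\Hom(R/\idq[-j],P),
$$
where $\idq$ runs through the ideals generated by the powers of a system of parameters. If $H^j(P)$ is the top cohomology module, we can therefore kill it by taking the cone of a map $(R/\idq)^{\oplus a}[-j]\ra P$. This changes nothing on $U$, and adds free modules only in the degrees from $j-4$ to $j-1$.

First kill all cohomology in positive degrees, and replace $P$ by $R\!\Hom(P,R)[2]$. The restriction to $U$ stays the same, because $\gamma$ is a regular point of codimension two. Now $P$ is a complex of free modules in degrees $\geq -2$. Next kill the cohomology in degrees $j\geq 2$, which preserves this bound. Since $R$ has depth three, we then have $H^j_\maxid(P)=0$ for $j\leq 0$. Finally kill $H^1(P)$, and obtain a triangle
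$$
P\lra W\lra(R/\idq)^{\oplus a}.
$$
Then $H^j_\maxid(W)=0$ for $j<0$, and $H^0_\maxid(W)$ injects into $(R/\idq)^{\oplus a}$. The cohomology of $W$ in negative degrees has finite length, so it vanishes, and $W$ is a module. The quotient $W/H^0_\maxid(W)$ embeds into $\O_\gamma^{\oplus n}$ with finite colength, and the assertion follows.
\end{proof}

Call two branches \emph{$m$-close} if the $R$-algebras $\O_\gamma/(t^m)$ and $\O_{\gamma'}/(t^m)$ are isomorphic, where $t$ denotes uniformizers. Consider a finite sum $A=\bigoplus\O_{\gamma_j}$, a module $Q$ of finite length, and a submodule $W\subset A\oplus Q$ that contains $t^mA$. If $A'=\bigoplus\O_{\gamma'_j}$ is formed with $m$-close branches, then $W/t^mA$ determines a submodule $W'\subset A'\oplus Q$.

\begin{proposition}
\label{close}
Suppose that $W\subset A\oplus Q$ has finite colength and finite projective dimension. If $m$ is sufficiently large, every such $W'$ has finite projective dimension, and the same number of generators as $W$.
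\end{proposition}

\begin{proof}
Choose $x\in\maxid$ that is nonzero on each $\gamma_j$ and has $xA\subset W$. Take $m$ so large that $t^mA\subset x^2A$. Dividing the Koszul complex $x:W\ra W$ by the acyclic subcomplex $xA\ra x^2A$, we get the complex $W/xA\ra W/x^2A$. This depends only on the data modulo $t^m$. So the Koszul complexes of $W$ and $W'$ are quasiisomorphic. Their Betti numbers are $\beta_i(W)+\beta_{i-1}(W)$ and $\beta_i(W')+\beta_{i-1}(W')$. Hence $W$ and $W'$ have the same Betti numbers.
\end{proof}

\section{Construction of an auxiliary surface}

Let $X$ be a threefold with rational singularities that satisfies (B). A two-dimensional local ring with a rational singularity has finite class group (\cite{Lipman}, Proposition 17.1). So each Weil divisor on $X$ has a multiple that is Cartier outside a finite set. We fix an effective Weil divisor that is Cartier outside a finite set, and write $\shF\subset\O_X$ for its ideal. We also fix a normal compactification $X\subset\bar X$. Nothing is assumed about its singularities outside $X$.

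Given a resolution $f:Y\ra\bar X$, let $S_1,\ldots,S_l$ be those exceptional prime divisors whose images meet $X$. Call $S_i$ \emph{vertical} if $f(S_i)$ is a point, and \emph{horizontal} if it is a curve. Let $Z\subset\bar X$ be the union of all $f(S_i)$, and let $\Sigma\subset X$ be the finite set of images of the vertical $S_i$.

\begin{proposition}
\label{resolution}
There is a resolution $f:Y\ra\bar X$, whose exceptional locus is a divisor with simple normal crossings, with the following properties.
\begin{enumerate}
\item There are a very ample divisor $A$ and an effective exceptional divisor $\Delta$ such that $-\Delta$ is $f$-ample and $H=A-\Delta$ is very ample.
\item The sheaves $\shF$ and $\O_X(f_*H)$ are invertible on $X-\Sigma$, and $\maxid_z\O_Y$ is invertible for each $z\in\Sigma$.
\item There is a smooth curve $C\subset Y$, possibly empty or disconnected, with no component in the exceptional locus, and for each $z\in\Sigma$ there are $x_1,x_2\in\shF_z$ with
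$$
(x_1,x_2)\O_Y=\shI_{C_z}\cdot\shJ_z\qquad\text{over }\Spec(\O_{X,z}).
$$
Here $C_z$ is a union of components of $C$, and $\shJ_z$ is an invertible ideal that equals $\shF\O_Y$ outside $f^{-1}(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Chow's Lemma in the form of \cite{RG}, Section 5.7, and by resolution of singularities, there is a smooth projective $Y_1\ra\bar X$ on which $\shF$ generates an invertible ideal, obtained by blowing up centers that lie over a set of dimension $\leq 1$. Choose an ample divisor $A_1$ on $Y_1$ whose image in $X$ is Cartier outside a finite set $\Sigma_0$, and enlarge $\Sigma_0$ so that $\shF$ is invertible outside it. Blow up further to make the ideals $\maxid_z$ invertible for $z\in\Sigma_0$.

For $z\in\Sigma_0$, take general $x_1,x_2\in\shF_z$. As sections of $\shF\O_Y$, they cut out a smooth curve near $f^{-1}(z)$ that meets the exceptional locus in a finite set. Blow up closed points until the strict transform $C$ of the union of the closures of these curves is smooth. Such blow-ups preserve the shape of $(x_1,x_2)\O_Y$ required in (iii). Finally, make $\maxid_z$ invertible for the remaining points $z\in\Sigma$, using centers over these points. There we take for $x_1$ a generator of $\shF_z$, and $x_2=0$.

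All centers lie over a set of dimension $\leq 1$, so $\Delta$ exists. For the same reason, $Y$ has an ample divisor whose image in $\bar X$ is a multiple of the image of $A_1$. Let $A$ be a large multiple of it.
\end{proof}

Fix such a resolution. An \emph{arc} is a regular formal curve in $Y$ that meets the exceptional divisor transversally, in a smooth point lying over $X$. An arc $\gamma$ defines a branch at the image $f(\gamma)\in X$ of its closed point, with the same ring $\O_\gamma$. Its \emph{$m$-jet} is its closed subscheme of length $m$. Arcs with the same $m$-jet are $m$-close. The $m$-jets of the arcs meeting $S_i$ form an irreducible variety $J^m(S_i)$. Likewise, if $D\subset Y$ is a smooth surface and $B_i=D\cap S_i$ is a smooth irreducible curve, those jets that lie in $D$ form an irreducible variety $J^m(B_i)$. A closed point of a variety defined over a subfield $k\subset\CC$ is \emph{generic over $k$} if it lies in no proper closed subset defined over $k$.

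For such a surface $D$, we write $\bar D=f(D)\cap X$ and
$$
\shL=\O_X(\bar D),\qquad\shF'=\shHom(\shF,\shL).
$$
Let $s\in H^0(X,\shL)$ be the canonical section. For a closed point $z\in X$ with complete local ring $R$, put $D_z=D\times_{\bar X}\Spec(R)$.

\begin{proposition}
\label{surface}
There are a smooth surface $D\in|dH|$ for some $d\geq 1$, positive integers $n,a,c,m,\rho$, and a countable field of definition $k_1\subset\CC$, such that the $B_i=D\cap S_i$ are distinct smooth irreducible curves and the following holds.
\begin{enumerate}
\item For each $z\in\Sigma$, we have $s=x_1u_2-x_2u_1$ for some $u_1,u_2\in\shF'_z$.
\item For all but finitely many closed points $z\in(Z\cap X)-\Sigma$, which we call \emph{ordinary}, there is $t\in\maxid_z$ whose divisor $\kappa_z$ on $D_z$ is a disjoint union of arcs. For each $i$, the union $\kappa_{z,i}$ of those arcs that meet $B_i$ is empty or maps onto a complete intersection curve in $\Spec(R)$.
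\item Let $\gamma\subset D$ be an arc whose $m$-jet is generic over $k_1$ in some $J^m(B_i)$, and put $z=f(\gamma)$. Then there is an $R$-module $T_\gamma$ of projective dimension two, generated by $\rho$ elements, with
$$
s\in\Ann(T_\gamma)\cdot(\shL\otimes R)\qquad\text{and}\qquad T_\gamma|_U\simeq\O_\gamma^{\oplus n}\oplus\O_{\xi_z}^{\oplus a}.
$$
Here $\xi_z$ is a sum of arcs on $D_z$ that depends only on $z$. If $z\notin\Sigma$, then $z$ is ordinary and $\xi_z=c\kappa_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The constants.} Let $k_0\subset\CC$ be a countable algebraically closed field over which all previous data are defined. For each $i$, choose an arc $\gamma_i$ meeting $S_i$ all of whose jets are generic over $k_0$. Theorem \ref{torsion} and Proposition \ref{module} give modules
$$
W_i\subset\O_{\gamma_i}^{\oplus n}\oplus(R/\idq_i)^{\oplus a}.
$$
Taking direct sums, we may use the same $n$ and $a$ for all $i$. Choose $c$ with $\maxid^c\subset\idq_i$ for all $i$.

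For $z\in\Sigma$, choose general $g_1,g_2\in\maxid_z^c$ defined over $k_0$. Since $\maxid_z\O_Y$ is invertible, Bertini's Theorem shows that $R/(g_1,g_2)$ is reduced, and that the strict transform of its spectrum is a disjoint union of arcs, disjoint from $C$. We call them the \emph{reference arcs}. Choose $m$ so large that Proposition \ref{close} applies to the $W_i$, and also to the rings $R/(g_1,g_2)$ inside their normalizations. Increasing $m$, we ensure that the modules obtained by perturbing $R/(g_1,g_2)$ still have the quotient $R/\maxid^c$.

Any two points of $J^m(S_i)$ that are generic over $k_0$ are conjugate under an automorphism of $\CC$ over $k_0$. Transport $W_i$ by such an automorphism and apply Proposition \ref{close}. This gives:

\smallskip
$(*)$ \emph{If the $m$-jet of an arc $\gamma$ is generic over $k_0$ in $J^m(S_i)$, there are a parameter ideal $\idq\supset\maxid^c$ and a submodule $W\subset\O_\gamma^{\oplus n}\oplus(R/\idq)^{\oplus a}$ of finite colength and finite projective dimension, with as many generators as $W_i$.}
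\smallskip

\emph{The surface.} Let $d$ be large and sufficiently divisible. Consider the members of $|dH|$ that contain $C$ and the $m$-jets of all reference arcs, and let $D$ be a member that is generic over $k_0$. The base scheme has embedding dimension $\leq 1$ and meets the $S_i$ in finite sets. So $D$ and the $B_i$ are smooth, and the $B_i$ are distinct. They are connected by ampleness. For $z\in\Sigma$, extend the $m$-jets of the reference arcs to arcs in $D$, and let $\xi_z$ be their sum. By the choice of $m$, there is a one-dimensional Cohen--Macaulay $R$-module $T_z$ of finite projective dimension, with $T_z|_U\simeq\O_{\xi_z}$ and with quotient $R/\maxid^c$.

\emph{Proof of} (i). Over $\Spec(\O_{X,z})$ we have the Koszul sequence
$$
0\lra\shJ_z^{-2}\lra(\shJ_z^{-1})^{\oplus 2}\lra\shI_{C_z}\lra 0 .
$$
After twisting by $dH$, the term on the left has no higher cohomology. So the equation of $D$ lifts to a pair of sections of $\shJ_z^{-1}(dH)$, and these lie in $\shF'_z$.

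\emph{Proof of} (ii). Consider a curve in $Z$. Choose a rational function $\tau$ on $X$ that is generically regular and nonconstant on this curve, and put $t=\tau-\tau(z)$ for a general point $z$ of it. Near $f^{-1}(z)$, the surface $t=0$ in $Y$ is smooth and transversal to the $S_i$ and to the $B_i$, and it misses the points $B_i\cap B_j$. So $\kappa_z$ is a disjoint union of arcs. By base change, $R/(t)$ is normal with a rational singularity, and this surface is a resolution of it. The divisor $\kappa_{z,i}$ has degree $dH\cdot E$ on an exceptional curve $E\subset S_i$, and degree zero on the other exceptional curves. We take $d$ divisible by the determinant of their intersection matrix. Then $\kappa_{z,i}$ plus an integral exceptional divisor has degree zero on all exceptional curves, and is therefore principal (\cite{Lipman}, Theorem 12.1). So the image of $\kappa_{z,i}$ is defined in $R/(t)$ by one equation.

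We need one more property of general $z$. Over $X-\Sigma$, the divisor $f^*f_*H-H$ has positive coefficients along all horizontal $S_i$, because $H$ is ample. So a local equation $g$ of $\bar D$ vanishes along these to an order proportional to $d$. For large $d$, it thus lies in the $c$-th power of the ideal of $Z$ at the generic points of the curves in $Z$. Discarding finitely many points, we get $g\in\maxid_z^c$ for all ordinary $z$. Put $T_z=R/(g,t^c)$ for these points. Again $T_z$ has finite projective dimension, restricts to $\O_{\xi_z}$ on $U$, and has the quotient $R/\maxid^c$.

\emph{Proof of} (iii). Let $k_1\supset k_0$ be a countable algebraically closed field over which $D$ and the nonordinary points of $Z$ are defined. Consider the pairs consisting of a member of our linear system and a jet from $J^m(S_i)$ that lies on it, away from the base scheme. For large $d$, they form a projective bundle over an open subset of $J^m(S_i)$. The pair formed by $D$ and the jet of $\gamma$ is generic over $k_0$ in this irreducible variety. So $(*)$ applies to $\gamma$. Let
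$$
T_\gamma\subset\O_\gamma^{\oplus n}\oplus T_z^{\oplus a}
$$
be the preimage of $W$. It is an extension of $W$ by $a$ copies of the kernel of $T_z\ra R/\idq$, so it has finite projective dimension. Having depth one, it has projective dimension two. The kernel contains $\maxid^cT_z$, and for ordinary $z$ it has three generators. As $\Sigma$ is finite, the number of generators of $T_\gamma$ is bounded by some $\rho$ independent of $\gamma$.

It remains to check the condition on $s$. For ordinary $z$, it says that $gT_\gamma=0$, which is clear. Suppose $z\in\Sigma$. Let $\shI$ be the ideal on $Y_R=Y\times_{\bar X}\Spec(R)$ of the disjoint union $\gamma\cup\xi_z$. The length of the closed fiber of this finite $R$-scheme is bounded independently of $\gamma$ and $d$. Since $-\Delta$ is relatively ample, we get for large $d$, uniformly in $\gamma$,
$$
H^j(Y_R,\shI(-d\Delta-jA))=0\qquad\text{for }j>0 .
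$$
Indeed, only $j=1,2$ matter. The sheaves $\O(-d\Delta-jA)$ have no higher cohomology, and their sections surject onto every subscheme of the given length, hence onto $\gamma\cup\xi_z$ by Nakayama's Lemma. By Castelnuovo--Mumford regularity, the multiplication map
$$
H^0(Y_R,\shI(-d\Delta))\otimes H^0(Y_R,\O(dA))\lra H^0(Y_R,\shI(dH))
$$
is surjective. The first factor is contained in $\Ann(T_\gamma)$, the second in $\shL\otimes R$, and the target contains $s$.
\end{proof}

\section{Existence of global resolutions}

We come to the main result. Recall that (B) always holds by \cite{OpenAI}, and holds for classical reasons in the log terminal case.

\begin{theorem}
\label{main}
Let $X$ be a threefold with rational singularities that satisfies \textup{(B)}. Then every coherent $\O_X$-module is a quotient of a locally free $\O_X$-module of finite rank.
\end{theorem}

We first reduce to the situation of the preceding section. The argument is that of \cite{SV}, Proposition 2.2.

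\begin{proposition}
\label{reduction}
Every coherent $\O_X$-module is a quotient of a finite sum of ideals of effective Weil divisors that are Cartier outside a finite set.
\end{proposition}

\begin{proof}
It suffices to hit a given section over an affine open subset. The complement of this subset is a Weil divisor $D_0$ (\cite{EGA}, Corollary 21.12.7), say with ideal $\shI$. The section extends to a homomorphism defined on some power $\shI^j$. The complete local rings of $X$ are normal domains. So by Chevalley's Lemma, the ideals $\O_X(-eD_0)$ tend to zero in the adic topology at each point of $D_0$. Applying this at the associated points of $\O_X/\shI^j$, we get $\O_X(-eD_0)\subset\shI^j$ for $e\gg 0$. Now take $e$ sufficiently divisible.
\end{proof}

So we have to write the ideal $\shF$ of the preceding section as a quotient of a locally free sheaf. We keep the notation introduced there. Let $\nu:D\ra\bar X$ be the restriction of $f$, and put $B=\sum B_i$. Call $B_i$ vertical or horizontal according to the type of $S_i$. The vertical curves have negative definite intersection matrix. The map $\nu$ is finite over $X-\Sigma$ and a closed embedding over $X-Z$. Arcs as in Proposition \ref{surface} (iii) will be called \emph{generic}. In what follows, $\shP$ runs through the four sheaves
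$$
\O_X,\quad\shF,\quad\shF',\quad\shL .
$$
For each of them, fix an invertible $\O_D$-module $\shP_D$ that equals $\nu^*\shP$ over $X-\Sigma$, taking $\O_D$ for $\O_X$.

Let $\foD$ be the formal completion of $D$ along $B$. We define two kinds of locally free $\O_\foD$-modules. Each comes with a subsheaf, its \emph{frame}, and with a sheaf on $X$, its \emph{source}.

The first kind is $\shV_0=\shF'_D(\hat C)$. Here $\hat C$ is the sum, over all $z\in\Sigma$, of the formal branches of $C_z$ at its points over $z$. The frame is $\shF'_D$, and the source is $\shF\oplus\shF'$.

The second kind is attached to a generic arc $\gamma$. The sheaf $T_\gamma|_U$ lives at the generic points of finitely many arcs in $D$. Let $\shG_\gamma\subset\O_\foD^{\oplus\rho}$ be the sheaf of relations that hold at these points among $\rho$ chosen generators of $T_\gamma$. It is locally free, because the quotient has no embedded points. Put $\shV_\gamma=\shHom(\shG_\gamma,\shL_D)$. The frame is $\shL_D^{\oplus\rho}$, the source is $\shL^{\oplus\rho}$, and
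\begin{equation}
\label{determinant}
\det(\shV_\gamma)=\shL_D^{\otimes\rho}(n\gamma+a\xi_{f(\gamma)}).
\end{equation}

A \emph{twisting divisor} is a divisor $K=K'+K''$ on $\foD$, where $K'=\sum e_z\kappa_z$ is a finite integral combination over ordinary points, and $K''$ is a sum of divisors $\kappa_{z,i}$ over pairwise different ordinary points. Its \emph{degree} on a curve in $Z$ is the sum of the $e_z$ over the points of this curve. Let $\delta_i$ be the degree of a horizontal $B_i$ over its image. The numbers $K\cdot B_i$ vanish for vertical $B_i$, and can be prescribed arbitrarily in $\delta_i\ZZ$ for horizontal $B_i$. A \emph{block} is a sheaf $\shV_0(K)$, or a sheaf $\shV_\gamma(K)$ for which $K''$ does not involve the point $f(\gamma)$. Twisting does not change the source, and the source of a direct sum of blocks is the direct sum of the sources.

A block coincides with its frame at the generic points of $B$. Fix an effective divisor $N_0$ with support $B$ such that $\O_D(-N_0)$ lies in the conductor of $D\ra\nu(D)$ over the generic points of the curves in $Z$. Call a local section of a block \emph{admissible} if, over these generic points, its restriction to $N_0$ comes from $\shF'|_{\bar D}$, respectively from $\shL^{\oplus\rho}|_{\bar D}$. This notion extends to direct sums, to twists by $\shP_D^\vee$, and to the base change to $D_z$.

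By Grothendieck's Existence Theorem, a direct sum of blocks $\shV$ induces a locally free sheaf $\shV_z$ on $D_z$ for each closed point $z\in Z\cap X$. Let $M_z(\shV)$ be the $R$-module of admissible sections of $\shV_z$ over $D_z-\nu^{-1}(z)$. These modules are the stalks that we want to realize.

\begin{proposition}
\label{model}
Let $\shV$ be a direct sum of blocks with source $\shS$. For each closed point $z\in Z\cap X$, there is an exact sequence
$$
0\lra R^{\oplus u}\lra(\shS\otimes R)\oplus R^{\oplus v}\lra M_z(\shV)\lra 0 .
$$
\end{proposition}

\begin{proof}
We may assume that $\shV$ is a block. The module $M_z(\shV)$ consists of the sections of a coherent sheaf on $\bar D\cap U$. This sheaf equals $\shV_z$ outside $Z$, and equals $\shF'|_{\bar D}$ or $\shL^{\oplus\rho}|_{\bar D}$ near $Z\cap U$. Since $H^1(U,\O_U)=0$ and $\shS$ is reflexive, it suffices to construct the sequence on $U$. Multiplication by powers of $t$ allows us to ignore $K'$.

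Suppose first that $z\in\Sigma$ and that the block is of the first kind. Consider the map $\O_U^{\oplus 2}\ra\shF\oplus\shF'$ with rows $(x_1,x_2)$ and $(u_1,u_2)$. Its determinant is $s$, so its cokernel is a torsion free sheaf on $\bar D\cap U$. This cokernel contains $\shF'|_{\bar D}$, with quotient $\shF/(x_1,x_2)$. The latter has length one at each branch of $C_z$ and vanishes elsewhere on $U$. As $\bar D$ is regular at these branches, the cokernel is $\shF'|_{\bar D}(C_z)$, as required.

For $z\notin\Sigma$, the module $\shS\otimes R$ is free and $\shF'\otimes R\simeq\shL\otimes R$, so the assertion only says that $M_z(\shV)$ has projective dimension one. Thus in all remaining cases, our sheaf has the form
$$
\shHom(\shG,\shL|_{\bar D}),\qquad\shG=\ker(\O_{\bar D}^{\oplus r}\ra T|_U).
$$
Here $T$ is a quotient of $R^{\oplus r}$ of projective dimension $\leq 2$ with $s\in\Ann(T)\cdot(\shL\otimes R)$. Namely, $T$ is zero, or $T_\gamma$, or a sum of copies of the complete intersection ring belonging to $\kappa_{z,i}$. Choose a resolution
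$$
0\lra R^{\oplus v}\lra R^{\oplus v+r}\lra R^{\oplus r}\lra T\lra 0 .
$$
By the condition on $s$, the map $s:(\shL^\vee)^{\oplus r}\ra\O_U^{\oplus r}$ lifts to $\O_U^{\oplus v+r}$. This gives an exact sequence
$$
0\lra(\shL^\vee)^{\oplus r}\oplus\O_U^{\oplus v}\lra\O_U^{\oplus v+r}\lra\shG\lra 0
$$
on $U$. Its dual is the desired sequence, because $\mathcal{E}\!\mathit{xt}^1(\shG,\O_U)=\shHom(\shG,\shL|_{\bar D})$.
\end{proof}

Next we show that these modules are determined by one fixed thickening of $B$. Let $N\geq N_0$ be a divisor with support $B$. An \emph{$N$-approximation} of a direct sum of blocks $\shV$ is a locally free $\O_D$-module $\shW$ together with an isomorphism $\shW|_N\simeq\shV|_N$. It then makes sense to speak of admissible sections of $\shW$ and of $\shW_\shP=\shW\otimes\shP_D^\vee$. Let $\shM$ be the quasicoherent $\O_X$-module of admissible sections of $\shW$, with arbitrary poles along the vertical curves. The same construction applied to $\shW_\shP$ gives $\shHom(\shP,\shM)$.

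\begin{proposition}
\label{thickening}
Let $k\geq 1$. There is a divisor $N\geq N_0+mB$ with support $B$ such that every $N$-approximation $\shW$ of every direct sum of blocks $\shV$ has the following properties.
\begin{enumerate}
\item We have $H^1(G,\shW_\shP(-N)|_G)=0$ for all effective vertical divisors $G$. In particular, $R^1\nu_*\shW_\shP(-N)=0$ on $X$.
\item The sheaf $\shM$ is coherent, and $\shM\otimes R\simeq M_z(\shV)$ at each closed point $z\in Z\cap X$.
\item At each such point, $\nu_*\shW_\shP(-N)$ is contained in $\maxid_z^k\shHom(\shP,\shM)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\shA$ be a locally free sheaf on $D$ or $D_z$ whose restrictions to the vertical curves have minimal slope above a suitable constant. Then $H^1(G,\shA|_G)=0$ for all effective vertical $G$. Indeed, $G$ has a component with $G\cdot B_i<0$, and one argues by induction with
$$
0\lra\shA(B_i-G)|_{B_i}\lra\shA|_G\lra\shA|_{G-B_i}\lra 0 .
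$$
By the Theorem on Formal Functions, $H^1(D_z,\shA)=0$ for $z\in\Sigma$. For the other $z\in X$ this is trivial, because $D_z$ is affine.

The restrictions of all blocks to a vertical curve $B_i$ form a bounded family, since $\shG_\gamma|_{B_i}\subset\O_{B_i}^{\oplus\rho}$ has bounded colength. So the extreme slopes of $\shW|_{B_i}\simeq\shV|_{B_i}$ are bounded, independently of $N$ and of the number of blocks. Choose an effective divisor with support $B$ and negative degree on each vertical curve, and let $N$ be a large multiple of it. Then (i) holds.

Likewise $H^1(D_z,\shHom(\shW,\shV_z)(-N))=0$. So the given isomorphism lifts to a homomorphism $\shW\ra\shV_z$ on $D_z$. This is an isomorphism, and it preserves admissibility. By flat base change, $\shM\otimes R\simeq M_z(\shV)$. This module is finitely generated, and $\shM$ is clearly coherent outside $\Sigma$. This proves (ii).

For (iii), note that all sections of $\shW_\shP(-N_0)$ are admissible. For large $N$, the ideal $\O_D(N_0-N)$ is contained in $\shI_Z^k\O_D$ over $X$. This settles the points $z\notin\Sigma$, over which $\nu$ is finite. For $z\in\Sigma$, write $\maxid_z^k\O_D=\O_D(-G)$. Two general elements of $\maxid_z^k$ generate this ideal on $D_z$, and give an exact sequence
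$$
0\lra\shW_\shP(2G-N)\lra\shW_\shP(G-N)^{\oplus 2}\lra\shW_\shP(-N)\lra 0 .
$$
For large $N$ we have $N-G\geq N_0$, and the term on the left has no first cohomology.
\end{proof}

From now on, $k$ is chosen so that $\maxid^{k-1}$ annihilates the finite length modules $\Ext^1_R(\shP\otimes R,R)$ for all $z\in\Sigma$, and $N$ is fixed accordingly. The next proposition supplies the positivity.

\begin{proposition}
\label{positive}
For each integer $b_0$, there is a direct sum of blocks $\shV$, with at least one block of the first kind, and an $N$-approximation $\shW$ of it, such that:
\begin{enumerate}
\item The twisting divisors of the blocks have degree $\geq b_0$ on each curve in $Z$.
\item We have $H^1(D,\shW_\shP(-N))=0$, and $\shW(-N)$ is globally generated outside $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are an integer $e>0$ and an effective vertical divisor $G_0$ such that $L=eH|_D+G_0$ has degree zero on all vertical curves. Then $L$ is nef. Passing to a multiple, we may assume that $L\cdot B_i$ is a positive multiple of $\delta_i$ for each horizontal $B_i$. For every $b\geq 1$, we shall construct a sum
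$$
\shV=\shV_0(K_0)\oplus\shV_0(K)^{\oplus q-1}\oplus\bigoplus\nolimits_\gamma\shV_\gamma(K),
$$
where $\gamma$ runs through $q$ generic arcs for each $B_i$. The point is that $q$, and with it the rank $r=q+\rho lq$, does not depend on $b$.

\emph{The twisting divisors.} Put $\Xi=\hat C+a\sum\xi_{f(S_i)}$, where the sum runs over the vertical $S_i$. If $q$ is sufficiently divisible, there is a vertical divisor $G_1$ such that the numbers
$$
G_1\cdot B_i-q(\Xi\cdot B_i+n)
$$
vanish for vertical $B_i$ and lie in $\delta_i\ZZ$ for horizontal $B_i$. Choose a twisting divisor $K_1$ with these intersection numbers. We also take $q$ so large that, for every invertible $\O_N$-module of degree $q$ on each $B_i$, the global sections surject onto all subschemes whose length is at most the largest multiplicity of $N$.

Given $b$, choose a twisting divisor $K$ of degree $b$ on each curve in $Z$, with $K\cdot B_i=bL\cdot B_i$ for all $i$, and such that $K+K_1$ is again a twisting divisor.

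\emph{The arcs.} The invertible sheaf
$$
\O_N(rbL+G_1-q\Xi-rK-K_1)
$$
has degree $nq$ on each $B_i$. Since $\Pic^0(N)$ is divisible, it is the $n$-th power of an invertible sheaf $\shA$ of degree $q$ on each $B_i$. Let $k_2\supset k_1$ be a countable algebraically closed field over which $\shA$ and the points occurring in $K$ are defined. Take a section of $\shA$ that is generic over $k_2$. On $B$ it has only simple zeros, at smooth points. So its divisor is cut out on $N$ by arcs $\gamma\subset D$, with $q$ of them meeting each $B_i$.

These arcs are generic. To see this, let $\mu\geq m$ be the multiplicity of $B_i$ in $N$. The pairs consisting of a jet in $J^\mu(B_i)$ and a section of $\shA$ vanishing on it form a vector bundle over $J^\mu(B_i)$. This irreducible variety has the same dimension as $H^0(N,\shA)$. So each of its points over our section is generic over $k_2$, and the same then holds for the jets. In particular, the points $f(\gamma)$ do not occur in $K''$.

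Put $K_0=K+K_1-a\sum\xi_{f(\gamma)}$, where the sum runs over those of our arcs that meet horizontal curves. This is a twisting divisor, and $\shV$ is now defined. Condition (i) holds for large $b$. By (\ref{determinant}),
$$
\det(\shV)=\shF_D'^{\otimes q}\otimes\shL_D^{\otimes r-q}\bigl(q\Xi+n\textstyle\sum\gamma+rK+K_1\bigr).
$$
By the choice of the arcs, the determinant of $\shV(-bL)|_N$ is thus the restriction of the invertible $\O_D$-module $\shF_D'^{\otimes q}\otimes\shL_D^{\otimes r-q}(G_1)$, which does not depend on $b$.

\emph{The extension to $D$.} The sheaves $\shV(-bL)|_N$, $b\geq 1$, form a bounded family. Indeed, $\shG_\gamma|_N\subset\O_N^{\oplus\rho}$ has bounded colength, and the degrees of $K-bL$ and $K_0-bL$ on the $B_i$ do not depend on $b$. So there is an integer $h$ such that $\shV'=\shV(hH-bL)|_N$ is globally generated for all $b$. Then $r-1$ general sections give an exact sequence
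\begin{equation}
\label{curve}
0\lra\O_N^{\oplus r-1}\lra\shV'\lra\shD|_N\lra 0,
\end{equation}
where $\shD$ is an invertible $\O_D$-module independent of $b$. Fix a nonempty finite set $\Pi\subset D-B$ such that no nonzero section of $\shD\otimes\omega_D(N)$ vanishes at all but one of its points. By Serre duality, $\Ext^2(\shI_\Pi\shD,\O_D(-N))=0$. So (\ref{curve}) lifts to an extension
\begin{equation}
\label{serre}
0\lra\O_D^{\oplus r-1}\lra\shW'\lra\shI_\Pi\shD\lra 0 .
\end{equation}
By the Cayley--Bacharach criterion (\cite{HL}, Theorem 5.1.1), some class in the group $\Ext^1(\shI_\Pi\shD,\O_D(-N))$ is locally nonzero at each point of $\Pi$. Adding a general multiple of it makes $\shW'$ locally free, without changing its restriction to $N$. Then $\shW=\shW'(bL-hH)$ is an $N$-approximation of $\shV$.

It remains to prove (ii). For $b\geq j$, the divisor $bL-jG_0=jeH+(b-j)L$ is the sum of $jeH$ and a nef divisor. The outer terms of (\ref{serre}) do not depend on $b$. By Fujita's Vanishing Theorem (\cite{Lazarsfeld}, Theorem 1.4.35) and Castelnuovo--Mumford regularity, there is therefore an integer $j$ such that, for all $b\geq j$, the sheaves $\shW_\shP(-N-jG_0)$ are globally generated and have no first cohomology. Together with Proposition \ref{thickening} (i) for $G=jG_0$, this gives (ii).
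\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\shI\subset\O_{\bar X}$ stand for the ideal $\prod_{z\in\Sigma}\maxid_z^k$, or for the maximal ideal of any closed point of $Z\cap X$. We claim that if $b_0$ in Proposition \ref{positive} is large, the maps
\begin{equation}
\label{approximation}
\Hom(\shP,\shM)\lra H^0\bigl(X,\shHom(\shP,\shM)\otimes\O_X/\shI\bigr)
\end{equation}
are surjective for all $\shP$ and all such $\shI$.

Let $\shW_\shP(*)$ be the sheaf of sections of $\shW_\shP$ with arbitrary poles along the vertical curves. Let $\shQ$ be the sheaf of admissible sections in $\nu_*(\shW_\shP(*)/\shW_\shP(-N))$. It is an $\O_{\bar X}$-module supported on $Z$. By Proposition \ref{thickening} (i) and (iii), the target of (\ref{approximation}) is $H^0(\shQ/\shI\shQ)$. By Proposition \ref{positive} (ii), each global section of $\shQ$ lifts to $\Hom(\shP,\shM)$. So we need $H^1(\bar X,\shI\shQ)=0$.

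Let $Z_N\subset\bar X$ be the schematic image of $N$, a projective scheme of dimension $\leq 1$. Let $\shG$ run through the sheaves of admissible sections in $\nu_*(\shF'_D\otimes\shP_D^\vee|_N)$ and $\nu_*(\shL_D\otimes\shP_D^\vee|_N)$. These are finitely many coherent sheaves on $Z_N$, independent of $\shV$. For the twisting divisor $K=K'+K''$ of a block, $\O_N(K')$ is the preimage of an invertible sheaf $\Theta$ on $Z_N$ of degree $\geq b_0$ on each curve. Since $K''$ is effective, the block contains its frame twisted by $K'$. These inclusions give a map from a sum of sheaves $\shG\otimes\Theta$ to $\shQ$, which is surjective outside a finite set. For large $b_0$, the sheaves $\shG\otimes\Theta$ are globally generated and have no first cohomology, and neither have their products with $\prod_{z\in\Sigma}\maxid_z^k$. Hence $H^1(\shI\shG\otimes\Theta)=0$ for all our ideals $\shI$. This implies $H^1(\shI\shQ)=0$ and proves the claim.

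Taking $\shP=\O_X$, we see that $\shM$ is globally generated along $Z\cap X$. Elsewhere this follows from Proposition \ref{positive} (ii). Choose a surjection $\O_X^{\oplus w}\ra\shM$. Let $\shS$ be the source of $\shV$. It is a direct sum of sheaves $\shP$, and $\shF$ is among them. For each $z\in\Sigma$, Propositions \ref{model} and \ref{thickening} provide a surjection
$$
\pi_z:(\shS\otimes R)\oplus R^{\oplus v}\lra\shM\otimes R
$$
with free kernel. By (\ref{approximation}), there is a homomorphism $\alpha:\shS\ra\shM$ that agrees with the first component of $\pi_z$ modulo $\maxid^k\Hom_R(\shS\otimes R,\shM\otimes R)$, for all $z\in\Sigma$. Define $\shE$ by the exact sequence
$$
0\lra\shE\lra\shS\oplus\O_X^{\oplus w}\lra\shM\lra 0 .
$$
The projection $\shE\ra\shS$ is surjective, because $\O_X^{\oplus w}\ra\shM$ is. So $\shF$ is a quotient of $\shE$, and it remains to show that $\shE$ is locally free.

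Outside $\Sigma$, the sheaf $\shS$ is locally free and $\shM$ has projective dimension $\leq 1$. Along $Z$ this is Proposition \ref{model}, and outside $Z$ the sheaf $\shM$ is locally free on a smooth divisor in a smooth threefold. So $\shE$ is locally free outside $\Sigma$.

Now let $z\in\Sigma$. The obstruction to lifting a map $\shS\otimes R\ra\shM\otimes R$ through $\pi_z$ lies in a sum of copies of $\Ext^1_R(\shS\otimes R,R)$, which is annihilated by $\maxid^{k-1}$. So the difference between $\alpha$ and the first component of $\pi_z$ lifts to a map that vanishes modulo $\maxid$. Let $\pi'_z$ be obtained from $\pi_z$ by replacing the first component with $\alpha$. Then $\pi'_z$ is the composition of $\pi_z$ with an endomorphism that is the identity modulo $\maxid$, hence with an automorphism. In particular, $\pi'_z$ is surjective with free kernel. Finally, the kernel of
$$
(\shS\otimes R)\oplus R^{\oplus v}\oplus R^{\oplus w}\lra\shM\otimes R
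$$
is isomorphic to $\ker(\pi'_z)\oplus R^{\oplus w}$, and also to $(\shE\otimes R)\oplus R^{\oplus v}$. So $\shE\otimes R$ is free. In view of Proposition \ref{reduction}, this proves the theorem.
\end{proof}

\begin{remark}
\label{fields}
The result carries over to any ground field $k$ of characteristic zero. Descend $X$ to a scheme $X_0$ over a finitely generated subfield $k_0$, and embed $k_0$ into $\CC$. Given a coherent sheaf on $X_0$, apply the theorem to its preimage on $X_0\otimes\CC$. Spread out the surjection, specialize it to a finite extension of $k_0$, and push it forward. So $X_0$ has the resolution property, and this passes to the affine $X_0$-scheme $X$.
\end{remark}

\section{Applications to K-groups}
\label{last}

Let $X$ be a threefold with rational singularities. As before, we use \cite{OpenAI} for condition (B), unless $X$ is log terminal.

\begin{theorem}
\label{applications}
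Every perfect complex on $X$ is isomorphic, in the derived category, to a bounded complex of locally free $\O_X$-modules of finite rank. The natural maps from the Quillen $K$-groups of vector bundles to the $K$-groups of perfect complexes are bijective in all degrees $n\geq 0$.
\end{theorem}

\begin{proof}
By \cite{SV}, Proposition 3.2, Theorem 3.3 and Remark 3.5, both assertions hold for every separated noetherian scheme with the resolution property. Now use Theorem \ref{main}.
\end{proof}

In the proper case, this yields vector bundles that are nontrivial even in the Grothendieck group.

\begin{corollary}
If $X$ is proper, there is a locally free $\O_X$-module $\shE$ of finite rank with $\chi(\shE)\neq\rank(\shE)\chi(\O_X)$.
\end{corollary}

\begin{proof}
The residue field of a regular closed point has a finite resolution by locally free sheaves. The additive function $\chi-\rank\cdot\chi(\O_X)$ takes the value $1$ on it, so it cannot vanish on all terms of the resolution.
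\end{proof}

Finally, a normal noetherian scheme with the resolution property is the quotient of a quasiaffine scheme by a free action of a general linear group (\cite{Totaro}, Theorem 1.1). This gives a substitute for homogeneous coordinates, which is available even if $\Pic(X)=0$.

\begin{corollary}
There is a principal $\GL_n$-bundle over $X$, for some $n\geq 1$, whose total space is quasiaffine.
\end{corollary}

\end{document}
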